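\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\bphi}{\bar{\varphi}}

\title[Universal deformation formulas and noncommutative bases]
{Universal deformation formulas and noncommutative bases: a criterion and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

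\begin{document}

\begin{abstract}
Remm and Markl asked whether every deformation of a unital associative algebra
comes from a universal deformation formula, and how to recognize the ones that
do. We answer both questions. A deformation comes from such a formula exactly
when it can be trivialized over a noncommutative extension of the base. It
follows that the answer to the first question is negative over every field, for
finitely presented algebras and already in first order. On the other hand, every
differential star product on a manifold comes from a twist of a Hopf algebra.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many explicit deformations of associative algebras, beginning with the Moyal
product, are obtained by one recipe (see \cite{Ge2}, \cite{Dr}, \cite{GZ}). Let
$(R,\fm)$ be a complete local ring and let $B$ be a bialgebra. One takes an
element $F\equiv 1\otimes 1$ of $B\otimes B$, with coefficients in $R$, which
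satisfies Drinfeld's cocycle equation. Then for every $B$-module algebra $A$ with
multiplication $\mu$ the rule
$$a*b=\mu (F(a\otimes b))$$
defines a deformation of $A$ over $R$. Since $F$ does not depend on $A$, it is
called a {\it universal deformation formula}.

It is natural to ask how general this recipe is. In \cite[Problem 2]{RM} Remm and
Markl ask whether each deformation of a unital associative algebra arises in this
way from some bialgebra. They expect a negative answer, but report that they have
no counterexample. They also ask for a characteristic property which
distinguishes these deformations from arbitrary ones. The difficulty is that the
bialgebra is not given in advance, so that one has to exclude all bialgebras and
all their actions at once.

In this paper we solve both parts of the problem by eliminating the bialgebra. A
deformation $A_*$ of $A$ is trivial if the identity map of $A$ extends to a
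homomorphism from $A_*$ to the constant family over $R$. We allow this extension
to have its coefficients in a larger, {\it noncommutative}, algebra $D$. The
obstruction to triviality may then be absorbed by the relations of $D$. For the
Moyal product the extension is $x\mapsto x+\xi$, $y\mapsto y+\eta$, where
$[\eta,\xi]=t$.

More precisely, we consider pseudocompact $R$-algebras $D$ with an $R$-linear
retraction $D\to R$ which is multiplicative modulo $\fm$. A {\it noncommutative
trivialization} of $A_*$ is a homomorphism of $R$-algebras
$$\rho :A_*\to A\,\widehat{\otimes}\,D$$
which lifts the identity of $A$. We prove that a deformation comes from a
universal deformation formula if and only if it has a noncommutative
trivialization (Theorem \ref{main}). If $R$ is artinian, then $D$ may be taken
finite dimensional. In first order the criterion says that the class of the
deformation in $HH^2(A)$ is a Yoneda product of two extensions, through a
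bimodule which is free of finite rank on one side (Theorem \ref{first}).

The criterion has consequences of both signs. It gives counterexamples for every
field $k$ and every base $R\neq k$, with $A$ finitely presented (Theorem
\ref{thompson}). In characteristic zero there is a very simple one: the
deformation $U(\mathfrak{sl}_2)/(\Omega -t)$ of the noetherian domain
$U(\mathfrak{sl}_2)/(\Omega)$, where $\Omega$ is the Casimir element (Theorem
\ref{lie}). In the opposite direction, we show that every differential star
product on a smooth manifold is given by a twist of a connected Hopf algebra
(Theorem \ref{star}).

Part 1 fixes the notation and recalls the definitions. Part 2 contains the
criterion and its applications. A reader who knows the subject may start with
Part 2, after looking at Definition \ref{split}.

Let us comment on earlier work. Bieliavsky, Esposito, Waldmann and Weber
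\cite{BEWW} showed that star products on the symplectic sphere and on symplectic
surfaces of higher genus are not induced by twists of enveloping algebras. Their
obstruction comes from classical $r$-matrices and depends on this restriction on
the bialgebra; Theorem \ref{star} shows that it disappears for general Hopf
algebras. Xu \cite{Xu} described all star products as twists of the Hopf {\it
algebroid} of differential operators, whereas we work with bialgebras over the
ground field. The use of noncommutative bases in deformation theory is due to
Laudal \cite{La}. Our construction of a bialgebra from a universal element is in
the spirit of the measuring coalgebras of Sweedler \cite{Sw} and the
coendomorphism bialgebras of Tambara \cite{Ta}. The passage to formal
neighborhoods of points in the proof of Theorem \ref{star} is familiar from the
work of Fedosov \cite{Fe}.

\part{Preliminaries on deformations and twists}

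\section{Pseudocompact algebras}

Throughout $k$ is a field and $\otimes$ is taken over $k$. Algebras are
associative $k$-algebras with unit, and homomorphisms preserve the unit.

A {\it pseudocompact} algebra $D$ is an inverse limit of finite dimensional
algebras, with the limit topology. Its continuous dual $D^\vee$ is a coalgebra,
and $D=(D^\vee)^*$. Conversely, the dual of any coalgebra is pseudocompact,
because a coalgebra is the union of its finite dimensional subcoalgebras
\cite[Theorem 2.2.1]{Sw}.

For a vector space $V$ put
$$V_D:=\varprojlim _I V\otimes D/I=\Hom _k(D^\vee ,V),$$
where $I$ runs over the open ideals of $D$. We think of elements of $V_D$ as
elements of $V$ with coefficients in $D$. A linear map $V\to W$ induces a map
$V_D\to W_D$, and a continuous linear map $D\to D'$ induces a map
$V_D\to V_{D'}$. We denote induced maps by the same letters.

A bilinear map $U\times V\to W$ extends to a map $U_D\times V_D\to W_D$. Our
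convention is that the coefficients are multiplied in the order in which they are
written. Thus $E_D$ is an algebra for each algebra $E$. Also elements of
$$\Hom _k(V,W)_D=\Hom _k(V,W_D)$$
can be composed like linear maps.

For $v\in E_D$ we write $v_1=v\otimes 1$ and $v_2=1\otimes v$; these are elements
of $(E\otimes E)_D$. They need not commute, since $D$ need not be commutative. We
use the analogous notation for three factors.

From now on $R$ denotes a commutative complete local noetherian $k$-algebra with
the maximal ideal $\fm$ and with $R/\fm =k$. It is pseudocompact in the
$\fm$-adic topology. An element of $E_R$ which is congruent to $1$ modulo $\fm$
is invertible.

\begin{defi}\label{split}
A split $R$-algebra is a pair $(D,\varphi)$. Here $D$ is a pseudocompact algebra
with a continuous homomorphism $\iota$ from $R$ to the center of $D$, and
$\varphi :D\to R$ is a continuous $R$-linear map such that

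a) $\varphi (1)=1$;

b) the composition $\bphi :D\to R\to k$ is a homomorphism of algebras.
\end{defi}

The map $\varphi$ itself is not required to be multiplicative. Since
$\varphi \iota =\id$, we may consider $R$ as a subalgebra of $D$.

\begin{lemma}\label{basic}
Let $(D,\varphi)$ be a split $R$-algebra and let $E$ be an algebra.

a) The map $\varphi :E_D\to E_R$ is a map of $E_R$-bimodules, and
$\bphi :E_D\to E$ is a homomorphism of algebras.

b) If $R$ is artinian, then there is an open ideal $I\subset D$ such that
$\varphi$ factors through $D/I$. The pair $(D/I,\varphi)$ is a finite dimensional
split $R$-algebra.
\end{lemma}

\begin{proof}
a) The first assertion holds because $R$ is central in $D$ and $\varphi$ is
$R$-linear. The second one is condition b) of the definition.

b) In this case $R$ is discrete. So $\Ker \varphi$ is open and contains an open
ideal.
\end{proof}

For the same reason as in a), $\varphi$ commutes with composition, on either
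side, with linear maps that have coefficients in $R$.

\section{Deformations and universal deformation formulas}

Fix an algebra $A$ with the multiplication $\mu :A\otimes A\to A$.

\begin{defi}
A deformation of $A$ over $R$ is an element
$\mu _*\in \Hom _k(A\otimes A,A)_R$, congruent to $\mu$ modulo $\fm$, such that
the corresponding product $*$ on $A_R$ is associative and has the unit $1$. We
denote the $R$-algebra $(A_R,*)$ by $A_*$. Two deformations are equivalent if
they are isomorphic by means of an element $g\in \End (A)_R$ with $g\equiv \id$
modulo $\fm$.
\end{defi}

As usual, nothing is lost by keeping the unit fixed. Over $k[t]/(t^2)$ the
equivalence classes of deformations correspond to elements of the Hochschild
cohomology group $HH^2(A)$ \cite{Ge1}.

Let $(B,\Delta ,\varepsilon)$ be a bialgebra. Recall that $A$ is a {\it
$B$-module algebra} if it is a left $B$-module and for all $b\in B$
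\begin{equation}\label{modalg}
b\circ \mu =\mu \circ \Delta (b),\qquad b\cdot 1=\varepsilon (b)1.
\end{equation}

\begin{defi}[\cite{Dr}, \cite{GZ}]
A universal deformation formula (UDF) over $R$, based on $B$, is an element
$F\in (B\otimes B)_R$ such that $F\equiv 1\otimes 1$ modulo $\fm$ and
\begin{equation}\label{cocycle}
(\Delta \otimes \id)(F)\,F_{12}=(\id \otimes \Delta)(F)\,F_{23},\qquad
(\varepsilon \otimes \id)(F)=(\id \otimes \varepsilon)(F)=1.
\end{equation}
Here $F_{12}=F\otimes 1$ and $F_{23}=1\otimes F$.
\end{defi}

If $A$ is a $B$-module algebra, then $\mu \circ F$ is a deformation of $A$. We
call it the {\it twist} of $A$ by $F$.

\begin{defi}
A deformation of $A$ comes from a UDF if it is equivalent to the twist of $A$ by
$F$ for some bialgebra $B$, some structure of a $B$-module algebra on $A$ and
some UDF $F$ based on $B$.
\end{defi}

\begin{remark}\label{basechange}
If a deformation over $R$ comes from a UDF, then so does its reduction modulo any
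power of $\fm$. Indeed, one reduces $F$ and the equivalence.
\end{remark}

\part{Deformations which come from twists}

\section{Noncommutative trivializations}

\begin{defi}\label{nctriv}
Let $\mu _*$ be a deformation of $A$ over $R$. A noncommutative trivialization of
$\mu _*$ consists of a split $R$-algebra $(D,\varphi)$ and an element
$\rho \in \End (A)_D$ such that
\begin{equation}\label{hom}
\rho \circ \mu _*=\mu \circ \rho _1\rho _2,\qquad \rho (1)=1,\qquad
\bphi (\rho)=\id .
\end{equation}
We call it normalized if $\varphi (\rho)=\id$ in $\End (A)_R$.
\end{defi}

The first two conditions in (\ref{hom}) say that the $R$-linear extension of
$\rho$ is a homomorphism of algebras $A_*\to A_D$. The third one says that this
homomorphism lifts the identity of $A$. For $D=R$ we get an ordinary
trivialization.

\begin{example}\label{moyal}
Let $A=k[x,y]$, $R=k[[t]]$, and let $A_*$ be the Weyl deformation, in which
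$y*x-x*y=t$. Let $D$ be the algebra of formal series in the monomials
$\xi ^i\eta ^jt^n$, where $t$ is central and $\eta \xi -\xi \eta =t$. Let
$\varphi$ select the terms with $i=j=0$. Then $\rho (x)=x+\xi$, $\rho (y)=y+\eta$
is a noncommutative trivialization.
\end{example}

\begin{lemma}\label{normalize}
a) The existence of a noncommutative trivialization depends only on the
equivalence class of a deformation.

b) A deformation with a noncommutative trivialization is equivalent to one with a
normalized trivialization over the same $(D,\varphi)$.
\end{lemma}

\begin{proof}
a) Compose $\rho$ with the equivalence.

b) Put $g=\varphi (\rho)\in \End (A)_R$. Then $g\equiv \id$ modulo $\fm$, so $g$
is invertible, and $g(1)=1$. The product $g(g^{-1}a*g^{-1}b)$ is equivalent to
$*$ and has the trivialization $\rho \circ g^{-1}$. We have
$\varphi (\rho \circ g^{-1})=\varphi (\rho)\circ g^{-1}=\id$.
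\end{proof}

\begin{prop}\label{necessary}
The twist of a $B$-module algebra $A$ by a UDF $F$ has a normalized
noncommutative trivialization.
\end{prop}

\begin{proof}
Put $D=\Hom _k(B,R)$, and extend elements of $D$ to $B_R$ by $R$-linearity and
continuity. Define a product on $D$ by the formula
$$(xy)(b)=(x\otimes y)(\Delta (b)F).$$
Write $\Delta ^{(2)}=(\Delta \otimes \id)\Delta =(\id \otimes \Delta)\Delta$. Then
\begin{align*}
((xy)z)(b)&=(x\otimes y\otimes z)\bigl(\Delta ^{(2)}(b)\,(\Delta \otimes \id)(F)\,F_{12}\bigr),\\
(x(yz))(b)&=(x\otimes y\otimes z)\bigl(\Delta ^{(2)}(b)\,(\id \otimes \Delta)(F)\,F_{23}\bigr).
\end{align*}
So by (\ref{cocycle}) the product is associative and has the unit $\varepsilon$.
The map $\iota (r)=r\varepsilon$ takes values in the center.

As a vector space $D=(B\otimes R^\vee)^*$. For fixed $b$ and $n$ the class of
$\Delta (b)F$ modulo $\fm ^n$ is a finite sum of tensors. Hence the product is
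dual to a coproduct on $B\otimes R^\vee$, and $D$ is pseudocompact. Put
$\varphi (x)=x(1)$. Then $\varphi (\varepsilon)=1$ and
$$\varphi (xy)=(x\otimes y)(F)\equiv x(1)y(1)\pmod{\fm}.$$
Thus $(D,\varphi)$ is a split $R$-algebra.

We have $A_D=\Hom _k(B,A_R)$. Define $\rho (a)(b)=b\cdot a$. By (\ref{modalg}),
$\rho (1)=1$ and
$$(\rho (a)\rho (a'))(b)=\mu \bigl(\Delta (b)F(a\otimes a')\bigr)
=b\cdot \mu \bigl(F(a\otimes a')\bigr)=\rho (a*a')(b).$$
Finally $\varphi (\rho (a))=1\cdot a=a$.
\end{proof}

\section{The bialgebra of a split algebra and the main theorem}

Fix a split $R$-algebra $(D,\varphi)$. We are going to construct from it a
bialgebra and a UDF.

Let $B=B(D,\varphi)$ be the quotient of the tensor algebra $T(D^\vee)$ by the
relations
$$r\circ \varphi =r(1)\cdot 1,\qquad r\in R^\vee .$$
Denote by $u\in B_D=\Hom _k(D^\vee ,B)$ the tautological map. The relations say
that $\varphi (u)=1$ in $B_R$. So we have the following universal property.

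\medskip

\noindent (U) For any algebra $E$, the assignment $\psi \mapsto \psi (u)$ is a
bijection between the homomorphisms $\psi :B\to E$ and the elements $v\in E_D$
with $\varphi (v)=1$.

\medskip

Put
$$F:=\varphi (u_1u_2)\in (B\otimes B)_R.$$
By Lemma \ref{basic} a) the reduction of $F$ modulo $\fm$ is
$\bphi (u_1)\bphi (u_2)=1\otimes 1$. So $F$ is invertible. By the same lemma
$\varphi (u_1u_2F^{-1})=FF^{-1}=1$. Hence by (U) there are unique homomorphisms
$\Delta :B\to B\otimes B$ and $\varepsilon :B\to k$ such that
\begin{equation}\label{coproduct}
\Delta (u)=u_1u_2F^{-1},\qquad \varepsilon (u)=1\in D.
\end{equation}

\begin{prop}\label{construction}
a) $(B,\Delta ,\varepsilon)$ is a bialgebra, and $F$ is a UDF based on it.

b) Let $\mu _*$ be a deformation of $A$ with a normalized trivialization $\rho$
over $(D,\varphi)$. Then $A$ has a structure of a $B$-module algebra such that
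$\mu _*=\mu \circ F$.
\end{prop}

\begin{proof}
Note that $\varphi$ acts on the coefficients only. Hence it commutes with all
maps induced by $\Delta$ and $\varepsilon$.

\medskip

\noindent{\bf Counit.} We have $(\varepsilon \otimes \id)(u_1u_2)=u$. Applying
$\varphi$ we get $(\varepsilon \otimes \id)(F)=1$. Therefore
$(\varepsilon \otimes \id)\Delta (u)=u$, and by (U)
$(\varepsilon \otimes \id)\Delta =\id$. The same argument works for
$\id \otimes \varepsilon$.

\medskip

\noindent{\bf Cocycle equation.} The element $F_{12}$ has central coefficients
and involves only the first two tensor factors. So it commutes with $u_3$. By
(\ref{coproduct}),
\begin{equation}\label{triple}
\begin{aligned}
(\Delta \otimes \id)(u_1u_2)&=u_1u_2F_{12}^{-1}u_3=u_1u_2u_3F_{12}^{-1},\\
(\id \otimes \Delta)(u_1u_2)&=u_1u_2u_3F_{23}^{-1}.
\end{aligned}
\end{equation}
Put $\Phi =\varphi (u_1u_2u_3)$. Applying $\varphi$ to (\ref{triple}) gives
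$$(\Delta \otimes \id)(F)\,F_{12}=\Phi =(\id \otimes \Delta)(F)\,F_{23}.$$
In particular $\Phi$ is invertible.

\medskip

\noindent{\bf Coassociativity.} By (\ref{coproduct}) and (\ref{triple}),
$$(\Delta \otimes \id)\Delta (u)
=u_1u_2u_3F_{12}^{-1}\,(\Delta \otimes \id)(F)^{-1}=u_1u_2u_3\Phi ^{-1}.$$
In the same way $(\id \otimes \Delta)\Delta (u)=u_1u_2u_3\Phi ^{-1}$. By (U) the
two homomorphisms $B\to B^{\otimes 3}$ coincide. This proves a).

\medskip

\noindent{\bf Action.} Since $\varphi (\rho)=\id$, by (U) there is a homomorphism
$B\to \End (A)$ which sends $u$ to $\rho$. The induced action of $B\otimes B$ on
$A\otimes A$ sends $u_1u_2$ to $\rho _1\rho _2$. Apply $\varphi$ to the first
equation in (\ref{hom}). We get
$$\mu _*=\varphi (\rho)\circ \mu _*=\mu \circ \varphi (\rho _1\rho _2)=\mu \circ F.$$
Substituting this back into (\ref{hom}) gives
$$\rho \circ \mu =\mu \circ \rho _1\rho _2F^{-1}=\mu \circ \Delta (u).$$
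Also $\rho (1)=1=\varepsilon (u)\cdot 1$. These two equalities mean that
(\ref{modalg}) holds for every $b$ in the image of $D^\vee$. The elements $b$
which satisfy (\ref{modalg}) form a subalgebra, and the image of $D^\vee$
generates $B$. This proves b).
\end{proof}

\begin{theo}\label{main}
Let $\mu _*$ be a deformation of an algebra $A$ over $R$. The following
conditions are equivalent:

a) $\mu _*$ comes from a UDF;

b) $\mu _*$ has a noncommutative trivialization.

If $R$ is artinian, they are also equivalent to

c) $\mu _*$ has a noncommutative trivialization with $\dim _kD<\infty$.
\end{theo}

\begin{proof}
Condition a) implies b) by Proposition \ref{necessary} and Lemma \ref{normalize}
a). The converse follows from Lemma \ref{normalize} b) and Proposition
\ref{construction}. If $R$ is artinian, choose $I$ as in Lemma \ref{basic} b).
The image of $\rho$ in $\End (A)_{D/I}$ again satisfies (\ref{hom}). So b)
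implies c), and the converse is clear.
\end{proof}

\begin{cor}\label{finite}
Let $R$ be artinian and assume that $\mu _*$ comes from a UDF.

a) For some $n$ there is an injective homomorphism $A_*\to M_n(A)$ which maps $R$
into $M_n(k)$.

b) If $A$ has a nonzero finite dimensional module, then $A_*$ has a finite
dimensional module which is faithful over $R$.
\end{cor}

\begin{proof}
Choose a trivialization $\rho :A_*\to A\otimes D$ with $n=\dim _kD<\infty$.

a) The map $\varphi \circ \rho :A_R\to A_R$ is congruent to the identity, hence
bijective. So $\rho$ is injective. It remains to embed $D$ into $M_n(k)$ by the
regular representation.

b) Let $N\neq 0$ be a finite dimensional $A$-module. Then $A_*$ acts on
$N\otimes D$ through $\rho$. The ring $R$ acts through $\iota$ on the second
factor, and $\iota$ is injective.
\end{proof}

\section{First order deformations}

In this section $R=k[t]/(t^2)$, and we write $a*b=ab+t\mu _1(a,b)$. We translate
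Theorem \ref{main} into the language of Hochschild cohomology.

Let $m:A\to M_n(A)$ be a homomorphism. It makes the space $X$ of columns of
length $n$ into an $A$-bimodule, with the componentwise right action. Every
bimodule which is free of finite rank as a right module has this form.

Extensions of bimodules
$$0\to A\to Y\to X\to 0,\qquad 0\to X\to Z\to A\to 0$$
split as extensions of right modules. Hence they are given by linear maps $f$
from $A$ to rows and $g$ from $A$ to columns, subject to
\begin{equation}\label{fg}
f(ab)=af(b)+f(a)m(b),\qquad g(ab)=m(a)g(b)+g(a)b.
\end{equation}
Their Yoneda product in $\Ext ^2_{A\otimes A^{op}}(A,A)=HH^2(A)$ is represented,
up to sign, by the cocycle $(a,b)\mapsto f(a)g(b)$.

\begin{theo}\label{first}
A first order deformation of $A$ comes from a UDF if and only if its class in
$HH^2(A)$ is the Yoneda product of elements of $\Ext ^1_{A\otimes A^{op}}(X,A)$
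and $\Ext ^1_{A\otimes A^{op}}(A,X)$, for some bimodule $X$ which is free of
finite rank as a right module.
\end{theo}

\begin{proof}
The condition means that there exist $m,f,g$ as above and a linear map
$h:A\to A$ such that
\begin{equation}\label{corner}
h(ab)+\mu _1(a,b)=ah(b)+f(a)g(b)+h(a)b.
\end{equation}
Given linear maps $m,f,g,h$, consider the block matrices of size $n+2$
\begin{equation}\label{block}
\rho (a)=\begin{pmatrix} a&f(a)&h(a)\\ 0&m(a)&g(a)\\ 0&0&a\end{pmatrix},\qquad
\tau =\begin{pmatrix} 0&0&1\\ 0&0&0\\ 0&0&0\end{pmatrix}.
\end{equation}
The multiplicativity of $m$, together with (\ref{fg}) and (\ref{corner}), is
equivalent to the single equation
\begin{equation}\label{matrixeq}
\rho (a)\rho (b)=\rho (ab)+\tau \rho (\mu _1(a,b)).
\end{equation}

\medskip

\noindent{\bf Sufficiency.} Let $D\subset M_{n+2}(k)$ be the algebra of block
upper triangular matrices, with blocks of sizes $1,n,1$, whose first and last
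diagonal entries are equal. The element $\tau$ is central in $D$ and $\tau ^2=0$.
Put $\iota (t)=\tau$. For a matrix with the first diagonal entry $c$ and the upper
right entry $d$ put $\varphi =c+dt$. Then $(D,\varphi)$ is a split $R$-algebra.

Setting $a=b=1$ in (\ref{fg}) and (\ref{corner}) we see that $f$, $g$ and $h$
vanish at $1$. So $\rho (1)=1$, and by (\ref{matrixeq}) $\rho$ is a
noncommutative trivialization. Now apply Theorem \ref{main}.

\medskip

\noindent{\bf Necessity.} By Theorem \ref{main} there is a trivialization over a
finite dimensional $(D,\varphi)$. Put $\fn =\Ker \bphi$. This is an ideal of
codimension one which contains $t$. We have
$\varphi (t\fn)=t\varphi (\fn)\subset t\fm =0$, while $\varphi (t)=t$. Hence
$t\notin t\fn$.

The left $D$-module $W=D/t\fn$ has the filtration by submodules
$$kt\subset \fn /t\fn \subset W.$$
On the first and the last subquotients $D$ acts through $\bphi$. The element $t$
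kills $\fn /t\fn$ and sends $1$ to $t$. Choose a basis $t,p_1,\dots ,p_n$ of
$\fn /t\fn$ and add the vector $1$ to it. In this basis $t$ acts by the matrix
$\tau$. The composition $A_*\to A\otimes D\to M_{n+2}(A)$ has the form
(\ref{block}), because $\bphi (\rho)=\id$. It is a homomorphism, so it satisfies
(\ref{matrixeq}) and $m(1)=1$.
\end{proof}

\section{Deformations which do not come from a UDF}

All the examples below rest on Corollary \ref{finite} b).

\subsection{Central characters}

Let $k$ have characteristic zero and let $\fg$ be a split semisimple Lie algebra.
Denote by $Z$ the center of $U=U(\fg)$. By a theorem of Kostant \cite{Ko}, $U$ is
a free $Z$-module, and it has a basis which contains $1$.

Let $\chi :Z\to R$ be a homomorphism with the reduction $\chi _0:Z\to k$. Put
$A=U/U\Ker \chi _0$. The structure constants of $U$ in the above basis lie in
$Z$. Applying $\chi$ to them we obtain a deformation $A_\chi$ of $A$ over $R$. It
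comes with a homomorphism $U\to A_\chi$ which restricts to $\chi$ on $Z$.

\begin{theo}\label{lie}
Assume that $\chi _0$ is the central character of a nonzero finite dimensional
$\fg$-module. Then the deformation $A_\chi$ comes from a UDF if and only if
$\chi (Z)\subset k$.
\end{theo}

\begin{proof}
If $\chi (Z)\subset k$, then $A_\chi$ is the twist by $F=1\otimes 1$. Otherwise
choose $z\in Z$ such that $r=\chi (z)-\chi _0(z)$ is not zero, and choose $n$
with $r\notin \fm ^n$.

Assume that $A_\chi$ comes from a UDF. By Remark \ref{basechange} and Corollary
\ref{finite} b) its reduction modulo $\fm ^n$ has a finite dimensional module $W$
which is faithful over $R/\fm ^n$. Consider $W$ as a $\fg$-module. The central
element $z-\chi _0(z)$ acts on it as $r$, that is, by a nonzero nilpotent
operator. But $W$ is semisimple by Weyl's theorem, and on a simple module a
central element acts either by zero or invertibly. This is a contradiction.
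\end{proof}

\begin{example}\label{sl2}
Let $\fg =\mathfrak{sl}_2$ and $\Omega =h^2+2h+4fe$. Then $Z=k[\Omega]$, and the
monomials $e^ih^sf^j$ with $s\in \{0,1\}$ form a basis of $U$ over $Z$. The
algebra $A=U/(\Omega)$ acts on the trivial module. It is a noetherian domain,
since its associated graded algebra is $k[e,f,h]/(h^2+4ef)$. By Theorem \ref{lie}
the deformation $\Omega =t$ does not come from a UDF, either over $k[[t]]$ or
over $k[t]/(t^2)$.
\end{example}

The obstruction may first appear in any prescribed order, also for deformations
which are nontrivial in first order.

\begin{example}
Let $A$ be as in Example \ref{sl2} and let $n\geq 2$. Consider the deformation of
$A[x,y]$ over $k[[t]]$ defined by $\Omega =t^n$ and $y*x-x*y=t$. Modulo $t^n$
only the second relation is deformed, so this reduction comes from a UDF by
Example \ref{moyal} and Theorem \ref{main}. Modulo $t^{n+1}$ it does not.
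Otherwise Corollary \ref{finite} b) would give a finite dimensional
$\mathfrak{sl}_2$-module on which $\Omega =t^n$ is nonzero and nilpotent.
\end{example}

\subsection{An example over an arbitrary field}

Let $T$ be Thompson's group of orientation preserving piecewise linear
homeomorphisms of the circle $\mathbb{R}/\mathbb{Z}$ which preserve the dyadic
rationals, have finitely many breakpoints, all of them dyadic, and have slopes in
$2^{\mathbb{Z}}$. This group is infinite, simple and finitely presented
\cite{CFP}. Let $\widetilde{T}$ be the group of all lifts of its elements to
homeomorphisms of $\mathbb{R}$. We have a central extension
$$1\to \langle z\rangle \to \widetilde{T}\to T\to 1,\qquad z(x)=x+1.$$

\begin{lemma}\label{quotients}
The element $z$ acts trivially in every finite dimensional representation of
$\widetilde{T}$ over any field.
\end{lemma}

\begin{proof}
First note that $z$ has an $n$-th root in $\widetilde{T}$ for each $n\geq 1$.
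Indeed, cut the circle into $n$ standard dyadic intervals and map each of them
affinely onto the next one. This is an element of $T$, and one of its lifts $y$
satisfies $y^n=z$.

Let $\psi :\widetilde{T}\to G$ be a surjection onto a finite group. The group
$G/\langle \psi (z)\rangle$ is a finite quotient of $T$, hence is trivial. Let
$n$ be the order of $G$ and let $y^n=z$. Then $\psi (z)=\psi (y)^n=1$, so $G$ is
trivial.

The group $\widetilde{T}$ is finitely generated, and a finitely generated linear
group over a field is residually finite \cite{Ma}. Hence the image of
$\widetilde{T}$ in any finite dimensional representation is trivial.
\end{proof}

\begin{theo}\label{thompson}
Let $k$ be any field and let $R\neq k$. Then the finitely presented algebra
$k[T]$ has a deformation over $R$ which does not come from a UDF, even modulo
$\fm ^2$.
\end{theo}

\begin{proof}
Choose $t\in \fm \setminus \fm ^2$ and a set theoretic section
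$s:T\to \widetilde{T}$ with $s(1)=1$. Write $s(g)s(h)=z^{c(g,h)}s(gh)$. The
formula
$$g*h=(1+t)^{c(g,h)}gh$$
defines a deformation $A_*$ of $A=k[T]$. The map $z^js(g)\mapsto (1+t)^jg$ is a
homomorphism from $\widetilde{T}$ to the group of units of $A_*$.

Assume that the reduction of $A_*$ modulo $\fm ^2$ comes from a UDF. The algebra
$A$ has the trivial module $k$. So by Corollary \ref{finite} b) this reduction
has a finite dimensional module which is faithful over $R/\fm ^2$. We obtain a
finite dimensional representation of $\widetilde{T}$ in which $z$ acts by
$1+t\neq 1$. This contradicts Lemma \ref{quotients}.
\end{proof}

If one drops the finite generation, there are commutative counterexamples as well.

\begin{example}\label{infinite}
Let $A=k[x_1,y_1,x_2,y_2,\dots]$ and consider its Weyl deformation over
$k[t]/(t^2)$, in which $y_i*x_j-x_j*y_i=\delta _{ij}t$. Let $W$ be a module on
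which $t$ does not act by zero. If $\sum c_jx_j$ acts on $W$ by zero, then so does
its commutator $c_it$ with $y_i$. Hence the $x_j$ act by linearly independent
operators, and $W$ is infinite dimensional. By Corollary \ref{finite} b) this
deformation does not come from a UDF.
\end{example}

\section{Star products are twists of Hopf algebras}

We now use Theorem \ref{main} in the opposite direction. First we give a
condition under which the bialgebra $B(D,\varphi)$ has an antipode.

\begin{lemma}\label{hopf}
Let $(D,\varphi)$ be a split $R$-algebra. Assume that the topology of $D$ is
defined by open ideals $D=D^0\supset D^1\supset \dots$ such that
$$D^iD^j\subset D^{i+j},\qquad D/D^1=k,\qquad \iota \varphi (D^j)\subset D^j.$$
Then $B=B(D,\varphi)$ is a connected Hopf algebra.
\end{lemma}

\begin{proof}
Put $C_j=(D/D^{j+1})^*\subset D^\vee$. The coproduct of $D^\vee$ maps $C_n$ into
$\sum _iC_i\otimes C_{n-i}$. The elements of $D^1$ are topologically nilpotent,
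so $\bphi$ is the projection $D\to D/D^1$. It follows that $\iota (\fm)\subset D^1$
and that $C_0$ is spanned by $\bphi$, which equals $1$ in $B$.

Let $B_n$ be the span of all products $C_{j_1}\cdots C_{j_s}$ with
$j_1+\dots +j_s\leq n$. This is an exhaustive algebra filtration with $B_0=k$.
Give $E=B\otimes B$ the tensor product filtration. Call an element
$v\in E_D=\Hom _k(D^\vee ,E)$ {\it admissible} if $v(C_j)\subset E_j$ for all $j$.

Admissible elements form a subalgebra which contains $u_1$ and $u_2$. This
subalgebra is stable under $\iota \varphi$, since the transpose of
$\iota \varphi$ preserves each $C_j$. Hence $F$ is admissible. The element $1-F$
has coefficients in $D^1$, so $(1-F)^n$ vanishes on $C_j$ for $n>j$. Therefore
$F^{-1}=\sum _n(1-F)^n$ is admissible, and so is $\Delta (u)=u_1u_2F^{-1}$.

We conclude that $\Delta (B_n)\subset \sum _iB_i\otimes B_{n-i}$ for all $n$. A
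bialgebra which has such a filtration with $B_0=k$ is connected and has an
antipode \cite[Lemmas 5.3.4 and 5.2.10]{Mo}.
\end{proof}

Let $k=\mathbb{R}$ or $\mathbb{C}$ and let $M$ be a second countable smooth
manifold of finite dimension. By a {\it differential star product} on $M$ we mean
a deformation $\mu _*=\mu +\sum _{n\geq 1}t^n\mu _n$ of $A=C^\infty (M,k)$ over
$k[[t]]$ in which each $\mu _n$ is a bidifferential operator of some finite order
$d_n$.

\begin{theo}\label{star}
Every differential star product on $M$ is equal to the twist of $C^\infty (M,k)$
by a UDF based on a connected Hopf algebra.
\end{theo}

\begin{proof}
By Proposition \ref{construction} and Lemma \ref{hopf} it suffices to find a
normalized trivialization over a split algebra which satisfies the assumptions of
that lemma.

Choose a real vector bundle $Q$ on $M$ and an isomorphism
$T^*M\oplus Q\simeq M\times \mathbb{R}^N$. Denote by $\xi _1,\dots ,\xi _N$ the
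standard basis of $\mathbb{R}^N$. Put $w(0)=0$ and
$w(n)=n(1+\max _{i\leq n}d_i)$ for $n\geq 1$. Then
$$w(n)\geq d_n,\qquad w(n)\geq n,\qquad w(m+n)\geq w(m)+w(n).$$

\medskip

\noindent{\bf The algebra $D$.} Let $D$ consist of all series $\sum _nt^nP_n$,
where $P_n$ is a differential operator of order at most $w(n)$ with coefficients
in $k[[\xi _1,\dots ,\xi _N]]$. Equivalently, $D$ consists of all formal linear
combinations of the monomials
$$t^n\xi ^\alpha \partial ^\beta ,\qquad |\beta |\leq w(n).$$
It is an algebra because $w$ is superadditive. Assign to this monomial the weight
$|\alpha |-|\beta |+2w(n)$, and let $D^j$ consist of the combinations of monomials
of weight at least $j$.

The weight is at least $|\alpha |+n$. So there are finitely many monomials of each
weight, and $1$ is the only one of weight zero. Moving $\partial$ past $\xi$
preserves $|\alpha |-|\beta |$, hence $D^iD^j\subset D^{i+j}$. Thus $D$ is
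pseudocompact and $D/D^1=k$.

Define $\varphi :D\to k[[t]]$ by $\varphi (P)=P(1)|_{\xi =0}$. This map selects
the terms with $\alpha =\beta =0$. So it is continuous and $k[[t]]$-linear,
$\varphi (1)=1$, and $\iota \varphi (D^j)\subset D^j$. Its reduction is the
projection $D\to D/D^1$. Hence $(D,\varphi)$ is a split algebra as in Lemma
\ref{hopf}.

\medskip

\noindent{\bf The map $\rho$.} Choose a Riemannian metric on $M$. Its exponential
map identifies the algebra of infinite jets at a point $x$ with the completed
symmetric algebra $\widehat{\Sym}(T_x^*M)$ over $k$. A differential operator on
$M$ acts on jets at $x$, and so gives a formal differential operator of no larger
order on this algebra. We extend the latter operator to
$$\widehat{\Sym}(T_x^*M)\,\widehat{\otimes}\,\widehat{\Sym}(Q_x)=k[[\xi _1,\dots ,\xi _N]]$$
by letting it act on the first factor. For each $x$ this construction is linear
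and preserves composition. The coefficients of the resulting operator depend
smoothly on $x$.

For $a\in A$ apply this construction to the operator of left multiplication
$$L_a=a+\sum _{n\geq 1}t^n\mu _n(a,-).$$
We get an element $\rho (a)(x)\in D$ whose coefficients are smooth functions of
$x$, that is, an element $\rho (a)\in A_D$. Since $L_{a*b}=L_aL_b$ and $L_1=\id$,
the map $\rho :A_*\to A_D$ is a homomorphism. Finally,
$$\varphi (\rho (a))(x)=(L_a1)(x)=(a*1)(x)=a(x).$$
So $\rho$ is a normalized noncommutative trivialization.
\end{proof}

\begin{remark}
The Hopf algebra and the UDF in this proof depend only on $N$ and on the function
$w$. In particular they do not depend on the Poisson structure. Example
\ref{infinite} shows that a finiteness assumption on the number of variables
cannot be avoided.
\end{remark}

\begin{remark}
Two related questions are not decided here. We do not know whether a deformation
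which comes from a UDF modulo every power of $\fm$ must come from a UDF over $R$;
Theorem \ref{main} requires a single pseudocompact algebra $D$. Also Theorem
\ref{lie} says nothing about central characters which do not occur in finite
dimensional modules.
\end{remark}

\begin{thebibliography}{BEWW}

\bibitem[BEWW]{BEWW} P.~Bieliavsky, C.~Esposito, S.~Waldmann, T.~Weber,
{\it Obstructions for twist star products}, Lett. Math. Phys. {\bf 108} (2018),
1341--1350.

\bibitem[CFP]{CFP} J.~W.~Cannon, W.~J.~Floyd, W.~R.~Parry, {\it Introductory notes
on Richard Thompson's groups}, Enseign. Math. (2) {\bf 42} (1996), 215--256.

\bibitem[Dr]{Dr} V.~G.~Drinfeld, {\it On constant quasiclassical solutions of the
Yang--Baxter quantum equation}, Soviet Math. Dokl. {\bf 28} (1983), 667--671.

\bibitem[Fe]{Fe} B.~V.~Fedosov, {\it A simple geometrical construction of
deformation quantization}, J. Differential Geom. {\bf 40} (1994), 213--238.

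\bibitem[Ge1]{Ge1} M.~Gerstenhaber, {\it On the deformation of rings and
algebras}, Ann. of Math. (2) {\bf 79} (1964), 59--103.

\bibitem[Ge2]{Ge2} M.~Gerstenhaber, {\it On the deformation of rings and algebras
III}, Ann. of Math. (2) {\bf 88} (1968), 1--34.

\bibitem[GZ]{GZ} A.~Giaquinto, J.~J.~Zhang, {\it Bialgebra actions, twists, and
universal deformation formulas}, J. Pure Appl. Algebra {\bf 128} (1998), 133--151.

\bibitem[Ko]{Ko} B.~Kostant, {\it Lie group representations on polynomial rings},
Amer. J. Math. {\bf 85} (1963), 327--404.

\bibitem[La]{La} O.~A.~Laudal, {\it Noncommutative deformations of modules},
Homology Homotopy Appl. {\bf 4} (2002), 357--396.

\bibitem[Ma]{Ma} A.~I.~Malcev, {\it On isomorphic matrix representations of
infinite groups}, Mat. Sb. {\bf 8(50)} (1940), 405--422.

\bibitem[Mo]{Mo} S.~Montgomery, {\it Hopf algebras and their actions on rings},
CBMS Regional Conference Series in Mathematics {\bf 82}, Amer. Math. Soc., 1993.

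\bibitem[RM]{RM} E.~Remm, M.~Markl, {\it Universal deformation formulas},
arXiv:1308.3589.

\bibitem[Sw]{Sw} M.~E.~Sweedler, {\it Hopf algebras}, Benjamin, New York, 1969.

\bibitem[Ta]{Ta} D.~Tambara, {\it The coendomorphism bialgebra of an algebra},
J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf 37} (1990), 425--456.

\bibitem[Xu]{Xu} P.~Xu, {\it Quantum groupoids}, Comm. Math. Phys. {\bf 216}
(2001), 539--581.

\end{thebibliography}

\end{document}
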